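\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\kzerox}{k_0\langle X\rangle}
\newcommand{\konex}{k_1\langle X\rangle}
\newcommand{\set}[1]{\{\,#1\,\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{The central polynomials of the infinite dimensional Grassmann
algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the known description of the central
polynomials of the infinite dimensional Grassmann algebra, with or without
unity, in characteristic $p\ne2$. One argument covers both algebras and every
such field, finite or infinite. It needs no normal form for polynomials and no
prior knowledge of the identities of either algebra.
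\end{abstract}

\section{Introduction and preliminaries}

Fix a field $k$ of characteristic $p\ne2$, where $p=0$ is allowed, and a set of
variables $X=\set{x_1,x_2,\ldots}$. We write $\konex$ for the free unitary
associative $k$-algebra on $X$, and $\kzerox$ for its subalgebra of polynomials
without constant term. In either algebra, a \emph{$T$-space} is a subspace
closed under substitution of elements of that algebra for the variables, and a
\emph{$T$-ideal} is an ideal with the same property. The $T$-space and the
$T$-ideal generated by a set $B$ are written $B^S$ and $B^T$. We put
$[a,b]=ab-ba$ and $T^{(3)}=\set{[[x_1,x_2],x_3]}^T$.

The unitary Grassmann algebra $G$ has generators $e_1,e_2,\ldots$ and relations
$e_ie_j=-e_je_i$. The products $e_{i_1}\cdots e_{i_r}$ with $r\ge0$ and
$i_1<\cdots<i_r$ are a basis of $G$, and those with $r\ge1$ span the nonunitary
Grassmann algebra $G_0$. Throughout, $A$ stands for either $G_0$ or $G$.
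$T$-spaces and $T$-ideals are formed in $\kzerox$ when $A=G_0$, and in $\konex$
when $A=G$. The polynomials that vanish on $A$ are its \emph{identities}, and
they form a $T$-ideal $T(A)\subseteq\kzerox$. A \emph{central polynomial} of
$A$ is an element of $\kzerox$, not an identity, all of whose values on $A$ are
central. The $T$-space generated by the central polynomials is $CP(A)$.

Bekh-Ochir and Rankin \cite{BR1} determined $CP(G_0)$ over every field and
$CP(G)$ over infinite fields. The result for $G$ was found independently by
Brand\~ao, Koshlukov, Krasilnikov and da Silva \cite{BKKS}, who also considered
$G_0$, and by Grishin \cite{Gr}. The case of $G$ over a finite field was settled
in a separate paper \cite{BR2}. The proofs in \cite{BR1,BR2,BKKS} start from a
description of $T(A)$ and from a normal form for polynomials modulo $T^{(3)}$.

The answer involves the following polynomials, which go back to Shchigolev
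\cite{Sh}. For $p>2$, let $w_0=1$ and
\[
 w_n=w_n(x_1,\ldots,x_{2n})
    =\prod_{i=1}^n[x_{2i-1},x_{2i}]\,x_{2i-1}^{p-1}x_{2i}^{p-1}\qquad(n\ge1).
\]
For the nonunitary algebra over any field of characteristic $p>2$, we prove
\[
 CP(G_0)=\set{[x_1,x_2]}^S+\set{w_n\mid n\ge1}^S+T(G_0),
\]
and for the unitary algebra over any such field,
\[
 CP(G)=\set{[x_1,x_2]}^S+\set{x_{2n+1}^pw_n\mid n\ge0}^S+T(G).
\]
When $p=0$, the middle summand is omitted from both formulas. These statements
include Theorems 2.1 and 3.1 of \cite{BR1}, as well as the theorem of \cite{BR2}
on central polynomials. The explicit lists of generators in \cite{BR1} follow as
Corollaries \ref{cor:nonunitary} and \ref{cor:unitary}.

The proof has two steps. First, the cyclic derivatives of a central polynomial
vanish on $A$, so Euler's formula lets us discard every monomial that has some
degree prime to $p$. Second, we evaluate what remains, separate each argument
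into its even and odd parts, and multiply out. The odd terms cancel because the
polynomial is central, and each even term is already a multiple of a value of
$x_{2n+1}^pw_n$.

The closest earlier argument is that of \cite{BKKS}, outlined in
\cite[Section 2]{DK}, and the division into cases by degree modulo $p$ comes
from there. By \cite[Lemma 12]{BKKS}, over an infinite field a multihomogeneous
central polynomial of $G$ with some degree prime to $p$ is a sum of commutators
modulo $T^{(3)}$. The case of our Lemma \ref{lem:derivative} in which $f$ is
linear in $x$ should also be credited to that paper. Cyclic derivatives were
introduced by Rota, Sagan and Stein \cite{RSS}, and Euler's formula for them is
standard. Our two steps parallel the usual computation of the de Rham cohomology
of affine space, whose relevance to $\konex/T^{(3)}$ is known from
\cite{FS,BEJKL}; nothing from those papers is used. The simplification offered
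here is to carry out both steps on values in $A$. This removes the normal form,
the description of $T(A)$, and the passage to multihomogeneous components,
which is what required an infinite field.

It remains to record the arithmetic of $G$. An element of $G$ is \emph{even}
(\emph{odd}) if it is a linear combination of basis elements of even (odd)
length. Even elements are central. Odd elements anticommute, and so have square
zero. Call $e_j$ \emph{fresh} for $g\in G$ if it does not occur in the basis
expansion of $g$. Multiplying a nonzero $g$ by distinct fresh generators never
gives zero.

\begin{lemma}\label{lem:arithmetic}
 Let $g=c+h$ and $g'=c'+h'$ be elements of $G$, with $c,c'$ even and $h,h'$ odd.
 \begin{enumerate}
  \item[(i)] $[g,g']g^a(g')^b=2c^a(c')^bhh'$ for all $a,b\ge0$. In particular,
   commutators are even.
  \item[(ii)] Every element of the centre of $A$ is even.
  \item[(iii)] If $p>2$, then $g^p=c^p=\alpha^p$, where $\alpha\in k$ is the
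   constant term of $g$. Hence $(gg')^p=g^p(g')^p$, and $g^p=0$ for $g\in G_0$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 For (i), $[g,g']=2hh'$, and this central element annihilates both $h$ and $h'$.
 For (ii), if $g$ is central and $e_j$ is fresh for $h$, then
 $0=[e_j,g]=2e_jh$, so $h=0$. For (iii), write $c$ as $\alpha$ plus a sum of
 multiples of even basis elements of positive length. These summands and $h$
 commute with one another and have square zero, and the $p$th power map is
 additive on commuting elements.
\end{proof}

Say that a polynomial is \emph{even on $A$} if all its values on $A$ are even.
An identity $t$ is the difference of the central polynomials $t+[x_1,x_2]$ and
$[x_1,x_2]$. Together with Lemma \ref{lem:arithmetic}(ii), this shows that
$CP(A)$ is the $T$-space generated by the elements of $\kzerox$ that are even
on $A$.

\section{The central polynomials of the nonunitary Grassmann algebra over a
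field of characteristic $p\ne2$}

The lemmas of this section are proved for both $G_0$ and $G$, and will be used
again in Section 3. For a variable $x$ and a polynomial
$f=\sum_z\lambda_zz\in\kzerox$, where $z$ runs over the monomials, the
\emph{cyclic derivative} of $f$ is
\[
 \partial_xf=\sum_z\lambda_z\sum_{z=uxv}vu\ \in\konex.
\]
The inner sum has one term for each occurrence of $x$ in $z$, and the monomials
$u,v$ may be empty. Since $uxv=xvu+[u,xv]$, we have Euler's formula
\begin{equation}\label{eq:euler}
 \sum_z\lambda_z(\deg_xz)\,z\equiv x\,\partial_xf \pmod{\set{[x_1,x_2]}^S}.
\end{equation}

\begin{lemma}\label{lem:derivative}
 If $f\in\kzerox$ is even on $A$, then $\partial_xf$ vanishes on $A$ for every
 variable $x$.
\end{lemma}

\begin{proof}
 We may take $x=x_1$ and $f=f(x_1,\ldots,x_n)$. Fix
 $g=(g_1,\ldots,g_n)\in A^n$, and put $a=(\partial_xf)(g)\in G$. Choose distinct
 generators $e_i,e_j$ fresh for $a$, and let $\eta$ be either $e_i$ or $e_ie_j$.
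 Any product containing $\eta$ twice is zero, so
 \begin{align*}
  f(g_1+\eta,g_2,\ldots,g_n)-f(g)
   &=\sum_z\lambda_z\sum_{z=uxv}u(g)\,\eta\,v(g)\\
   &=\eta a+\sum_z\lambda_z\sum_{z=uxv}[u(g),\eta\,v(g)].
 \end{align*}
 The left side and the commutators are even, and therefore so is $\eta a$. The
 choice $\eta=e_i$ shows that $a$ is odd, and the choice $\eta=e_ie_j$ shows that
 $a$ is even. Thus $a=0$.
\end{proof}

\begin{lemma}\label{lem:reduction}
 Let $f\in\kzerox$ be even on $A$, and let $U=\set{[x_1,x_2]}^S+T(A)$. If $p=0$,
 then $f\in U$. If $p>2$, then $f$ is congruent modulo $U$ to an element of
 $\kzerox$ that is even on $A$ and whose monomials have degree divisible by $p$
 in every variable.
\end{lemma}

\begin{proof}
 Every element of the coset $f+U$ lies in $\kzerox$ and is even on $A$. Choose
 one, $f'=\sum_z\lambda_zz$, with as few monomials as possible. Suppose that one
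 of its monomials has degree $m$ in some variable $x$, where $m\ne0$ in $k$. By
 Lemma \ref{lem:derivative}, $x\,\partial_xf'\in T(A)$, so \eqref{eq:euler} gives
 $\sum_z\lambda_z(\deg_xz)z\in U$. Then
 \[
  \sum_z\lambda_z\bigl(1-m^{-1}\deg_xz\bigr)z
 \]
 is an element of $f+U$ with fewer monomials, a contradiction. So every monomial
 of $f'$ has degree divisible by $p$ in every variable. For $p=0$ this forces
 $f'=0$, as $f'$ has no constant term.
\end{proof}

\begin{lemma}\label{lem:expansion}
 Let $p>2$. Suppose that $f\in\kzerox$ is even on $A$ and that its monomials
 have degree divisible by $p$ in every variable. Then $f$ is congruent modulo
 $T(A)$ to a linear combination of polynomials
 \begin{equation}\label{eq:generators}
  v^p\,w_s(x_{i_1},\ldots,x_{i_{2s}}),
 \end{equation}
 where $s\ge0$ and $v$ is a monomial, which may be empty only if $s\ge1$.
\end{lemma}

\begin{proof}
 Evaluate $f=f(x_1,\ldots,x_n)$ at $g=(g_1,\ldots,g_n)\in A^n$, write
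 $g_i=c_i+h_i$ with $c_i$ even and $h_i$ odd, and multiply out each monomial.
 A term containing some $h_i$ twice is zero. Each of the other terms has the form
 \begin{equation}\label{eq:term}
  \pm\,(c_1^{pa_1}\cdots c_n^{pa_n})\,
       (c_{i_1}^{p-1}h_{i_1})\cdots(c_{i_r}^{p-1}h_{i_r}),
  \qquad i_1<\cdots<i_r,\quad a_i\ge0,
 \end{equation}
 because for each $i$ the total number of factors $c_i$ and $h_i$ is a multiple
 of $p$. The signs, indices and exponents that occur do not depend on $g$.

 The term \eqref{eq:term} has the parity of $r$. Since $f(g)$ is even, the terms
 with $r$ odd contribute zero in total, and we delete them. If $r=2s$, put
 $v=x_1^{a_1}\cdots x_n^{a_n}$. By Lemma \ref{lem:arithmetic}(i) and (iii), the
 term \eqref{eq:term} equals
 \[
  \pm\,2^{-s}\,v(g)^p\,w_s(g_{i_1},\ldots,g_{i_{2s}}).
 \]
 Here $s\ge1$ if $v$ is empty, as $f$ has no constant term. Thus $f$ agrees at
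 every $g\in A^n$ with one fixed linear combination of the polynomials
 \eqref{eq:generators}.
\end{proof}

\begin{definition}
 In $\kzerox$, put $S=\set{[x_1,x_2]}^S$ when $p=0$, and
 $S=\set{[x_1,x_2]}^S+\set{w_n\mid n\ge1}^S$ when $p>2$.
\end{definition}

\begin{theorem}\label{thm:nonunitary}
 Over every field of characteristic $p\ne2$, $CP(G_0)=S+T(G_0)$.
\end{theorem}

\begin{proof}
 The generators of $S$ are even on $G_0$ by Lemma \ref{lem:arithmetic}(i), so the
 $T$-space $S+T(G_0)$ is contained in $CP(G_0)$. Conversely, we must show that it
 contains each $f\in\kzerox$ that is even on $G_0$. For $p=0$ this is Lemma
 \ref{lem:reduction}. For $p>2$, Lemmas \ref{lem:reduction} and
 \ref{lem:expansion} reduce us to the polynomials \eqref{eq:generators}. Such a
 polynomial lies in $S$ if $v$ is empty, and otherwise lies in $T(G_0)$ by Lemma
 \ref{lem:arithmetic}(iii).
\end{proof}

To turn the theorem into a list of generators, one has to know the identities.
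They are classical: see \cite{KR} for $p=0$, and, for $p>2$, \cite{CS} for $G_0$
and \cite{GK} for $G$. We include a proof, along the usual lines, so that the
corollaries too are self-contained. Neither theorem depends on it.

\begin{lemma}\label{lem:identities}
 $T(G_0)=T^{(3)}$ if $p=0$, and $T(G_0)=T^{(3)}+\set{x_1^p}^T$ if $p>2$. If $k$
 is infinite, then $T(G)=T^{(3)}$.
\end{lemma}

\begin{proof}
 In each case the proposed ideal $J$ is contained in $T(A)$, by Lemma
 \ref{lem:arithmetic}. Modulo $T^{(3)}$, commutators are central and
 \[
  0\equiv[[a,bc],d]=[\,b[a,c]+[a,b]c,\,d\,]\equiv[a,c][b,d]+[a,b][c,d].
 \]
 Hence $[x_{i_1},x_{i_2}]\cdots[x_{i_{2s-1}},x_{i_{2s}}]$ is skew-symmetric in
 its variables modulo $T^{(3)}$, and so is zero modulo $T^{(3)}$ if a variable is
 repeated. Denote this product by $u_I$ when $I=\set{i_1<\cdots<i_{2s}}$, with
 $u_\emptyset=1$. Sorting monomials by means of $x_jx_i=x_ix_j+[x_j,x_i]$, we can
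 write any $f(x_1,\ldots,x_n)\in T(A)$ as $\sum_IP_Iu_I$ modulo $J$. Here each
 $P_I$ is a linear combination of monomials $x_1^{a_1}\cdots x_n^{a_n}$, with all
 $a_i<p$ in the case $A=G_0$, $p>2$.

 Suppose that some $P_I$ is nonzero, and take such an $I$ minimal under
 inclusion. Let $c_1,\ldots,c_n\in A$ be even elements for which
 $e_1,\ldots,e_n$ are fresh. Substitute $c_i+e_i$ for $x_i$ if $i\in I$, and
 $c_i$ otherwise. This kills $u_{I'}$ unless $I'\subseteq I$, so
 $2^sP_I(c_1,\ldots,c_n)e_{i_1}\cdots e_{i_{2s}}=0$. Therefore
 $P_I(c_1,\ldots,c_n)=0$.

 If $A=G$ and $k$ is infinite, a suitable choice of scalars $c_i$ contradicts
 this. If $A=G_0$, take a monomial $x_1^{a_1}\cdots x_n^{a_n}$ of least total
 degree in $P_I$. Let $c_i$ be a sum of $a_i$ products $e_je_l$ with $j,l>n$, no
 generator being used twice in $c_1,\ldots,c_n$. Every other monomial of $P_I$
 has exponent greater than $a_i$ in some $x_i$, and $c_i^{a_i+1}=0$. The chosen
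 monomial evaluates to $\pm a_1!\cdots a_n!$ times a basis element, which is
 nonzero. This is again a contradiction. So all $P_I$ are zero, and $f\in J$.
\end{proof}

\begin{corollary}\label{cor:nonunitary}
 If $p=0$, then $CP(G_0)=\set{[x_1,x_2],\,[x_1,x_2][x_3,x_4]}^S$. If $p>2$, then
 \[
  CP(G_0)=\set{[x_1,x_2],\,x_1^p,\,x_2x_1^p,\,[x_1,x_2][x_3,x_4]}^S
          +\set{w_n\mid n\ge1}^S.
 \]
\end{corollary}

\begin{proof}
 The listed polynomials are even on $G_0$, so by Theorem \ref{thm:nonunitary} it
 is enough to show that the $T$-space they generate contains $T(G_0)$. Let $u,v$
 be monomials, possibly empty, and put $d=vu$. Modulo commutators,
 $ua^pv\equiv da^p$ and
 \[
  u[[a,b],c]v\equiv[[a,b],c]d=[[a,b]d,c]-[a,b][d,c].
 \]
 Hence $\set{x_1^p}^T\subseteq\set{[x_1,x_2],\,x_1^p,\,x_2x_1^p}^S$ and
 \begin{equation}\label{eq:T3}
  T^{(3)}\subseteq\set{[x_1,x_2],\,[x_1,x_2][x_3,x_4]}^S.
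 \end{equation}
 Now apply Lemma \ref{lem:identities}.
\end{proof}

\section{The central polynomials of the unitary Grassmann algebra over a field
of characteristic $p\ne2$}

In this section, $T$-spaces are formed in $\konex$.

\begin{definition}
 Put $S_1=\set{[x_1,x_2]}^S$ when $p=0$, and
 $S_1=\set{[x_1,x_2],\,x_1^p}^S+\set{x_{2n+1}^pw_n\mid n\ge1}^S$ when $p>2$.
\end{definition}

\begin{theorem}\label{thm:unitary}
 Over every field of characteristic $p\ne2$, finite or infinite,
 $CP(G)=S_1+T(G)$.
\end{theorem}

\begin{proof}
 The generators of $S_1$ are even on $G$ by Lemma \ref{lem:arithmetic}(i) and
 (iii), so $S_1+T(G)\subseteq CP(G)$. Every polynomial \eqref{eq:generators} lies
 in $S_1$, since $1$ may now be substituted for a variable. By Lemmas
 \ref{lem:reduction} and \ref{lem:expansion}, the $T$-space $S_1+T(G)$ therefore
 contains each $f\in\kzerox$ that is even on $G$.
\end{proof}

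\begin{corollary}\label{cor:unitary}
 Let $k$ be infinite. If $p=0$, then
 $CP(G)=\set{[x_1,x_2],\,[x_1,x_2][x_3,x_4]}^S$. If $p>2$, then
 \[
  CP(G)=\set{[x_1,x_2],\,x_1^p,\,[x_1,x_2][x_3,x_4]}^S
        +\set{x_{2n+1}^pw_n\mid n\ge1}^S.
 \]
\end{corollary}

\begin{proof}
 The listed polynomials are even on $G$. The $T$-space they generate contains
 $S_1$, and it contains $T(G)$ by Lemma \ref{lem:identities} and \eqref{eq:T3}.
 By Theorem \ref{thm:unitary}, it equals $CP(G)$.
\end{proof}

\end{document}
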